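# Quantum-optimal detection of one-versus-two incoherent sources with arbitrary separation and unknown position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary spatial-mode demultiplexing (B-SPADE) attains the quantum limit for telling one incoherent point source from two, provided that it is aligned with the hypothetical single source. We solve the problem when the position is unknown. For weak sources, we give one measurement that depends only on the point-spread function and never raises a false alarm. For equal priors, its error probability is within a factor of two of the minimum, for every photon number, separation, brightness ratio, and number of sources. We derive its error exponent. For a centrosymmetric aperture and an equal pair below a critical separation, the exponent equals the known-position quantum limit, and this extends to thermal sources of any brightness. We also prove that, at small separations, no receiver that measures the photons one at a time reaches more than 48% of this exponent, however it uses feedback. Two-photon interference reaches 50%.

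## I. Introduction

Rayleigh's criterion [1] does not limit what can be learned about two incoherent sources. Their separation can be estimated far below the diffraction limit by sorting the light into spatial modes before counting photons [2].

Resolution can also be posed as a decision between one source and two. Helstrom found the optimal measurement for a given separation [3], and Krovi, Guha, and Shapiro studied the quantum Chernoff bound [4]. Lu, Nair, and Tsang showed that B-SPADE attains this bound without knowledge of the separation [5], and Lu *et al.* extended the result to arbitrary brightness [6]. Later work treats faint companions [7], general subdiffraction objects [8], crosstalk [9], and excess noise [10]. These benchmarks take the position under each hypothesis as given. In practice it has to be learned from the same photons, and misalignment degrades the test [11].

Two remedies have been developed for parameter estimation. One aligns the sorter with part of the light [12]. The other measures several photons jointly, by two-photon interference [13,14] or by Schur sampling [15]. To our knowledge, the quantum limit of the detection problem with unknown position has not been determined, nor is it known whether adaptive alignment can attain it. The quantum Chernoff theorem does not settle this, because a composite problem can have a smaller exponent than its hardest pair of states [16].

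Here we answer both questions. We find a measurement that is optimal up to a constant factor at every photon number and requires no knowledge of the position. Below a critical separation it retains the full exponent of Refs. [5,6]. We then show that every adaptive photon-by-photon receiver loses more than half of that exponent for close sources.

Several ingredients are borrowed. Projecting onto the span of the null states is the standard way to build a test with one-sided error [17]. Averaging a test over a nuisance group is the quantum Hunt–Stein argument, used for Gaussian states by Kumagai and Hayashi [18]. For a Gaussian aperture, our measurement is the analogue of multiport comparison of coherent states [18,19]. Single-copy purity testing is known to be hard in large dimension [20], whereas the gap found here concerns the error exponent of an essentially two-dimensional problem.

Section II sets up the model. Section III derives the quantum limit and the measurement that attains it. Section IV treats restricted receivers, Sec. V compares the schemes for a Gaussian point-spread function, and Sec. VI concludes.

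## II. One source versus two sources

Let $\hat\psi(k)$, $k\in\mathbb R^2$, be the normalized Fourier transform of the point-spread function (PSF). A photon from a source at $r\in\mathbb R^2$ is in the state $|\psi_r\rangle$, with momentum wavefunction $e^{-ik\cdot r}\hat\psi(k)$. We assume that the pupil density $w=|\hat\psi|^2$ is bounded and that

$$Z(\tau)\equiv\int d^2k\,w(k)e^{\tau\cdot k}<\infty\qquad\text{for all }\tau\in\mathbb R^2 .$$

This covers Gaussian and hard apertures, with arbitrary phase aberrations.

Except in Sec. III D, we use the weak-source model of Ref. [5] and condition on $L$ photons having arrived. Their state is $\eta_{1,r}^{\otimes L}$ under $\mathsf H_1$ and $\eta_{2,r}^{\otimes L}$ under $\mathsf H_2$, where

$$\eta_{1,r}=|\psi_r\rangle\langle\psi_r|,\qquad \eta_{2,r}=\int\nu(ds)\,|\psi_{r+s}\rangle\langle\psi_{r+s}| . \tag{1}$$

The position $r$ is unknown under both hypotheses. The probability measure $\nu$ describes the object and is arbitrary. We write $\psi=\psi_0$ and $\eta=\eta_{2,0}$.

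The *equal pair* has weights $1/2$ at $s=(\pm d/2,0)$. For it we define

$$\delta(d)=\langle\psi|\psi_{(d,0)}\rangle,\qquad \chi=|\delta(d/2)|,\qquad \lambda_\pm=\tfrac12\big(1\pm|\delta(d)|\big).$$

The $\lambda_\pm$ are the eigenvalues of $\eta$. When $r=0$ is known, B-SPADE has miss probability $\chi^{2L}$ and attains the optimal exponent $-2\log\chi$ [5].

## III. Hypothesis testing

A test is an operator $0\le E\le1$ associated with accepting $\mathsf H_1$. Its worst-case false-alarm and miss probabilities are

$$\alpha=\sup_r\mathrm{Tr}\big[(1-E)\eta_{1,r}^{\otimes L}\big],\qquad \beta=\sup_r\mathrm{Tr}\big[E\,\eta_{2,r}^{\otimes L}\big].$$

For priors $p_1,p_2>0$, let $P_{\mathrm{e,min}|L}$ be the infimum of $p_1\alpha+p_2\beta$ over all tests.

### A. Minimum error probability

Let $\Pi_L$ be the projector onto the closed span of $\{|\psi_r\rangle^{\otimes L}:r\in\mathbb R^2\}$. It commutes with translations, so the test $E=\Pi_L$ has

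$$\alpha=0,\qquad\beta=\beta_L\equiv\mathrm{Tr}(\Pi_L\eta^{\otimes L}).$$

Our first result is that, for every $L$, PSF, and object, every test obeys

$$\sqrt\alpha+\sqrt\beta\ge\sqrt{\beta_L}, \tag{2}$$

and consequently

$$p_1p_2\,\beta_L\le P_{\mathrm{e,min}|L}\le p_2\,\beta_L . \tag{3}$$

Thus $\Pi_L$ is within a factor $1/p_1$ of the optimum, even when the competing test is allowed to know $\nu$. Among tests with no false alarms it is exactly optimal.

To derive Eq. (2), let $K=k_1+\dots+k_L$ be the total transverse momentum and $|\Psi\rangle=|\psi\rangle^{\otimes L}$. Then $|\psi_r\rangle^{\otimes L}=e^{-iK\cdot r}|\Psi\rangle$. Trigonometric polynomials are dense in $L^2$ of any finite measure, so

$$\operatorname{ran}\Pi_L=\{f(K)|\Psi\rangle:\ f\in L^2(w^{*L})\}. \tag{4}$$

Here $w^{*L}$ is the $L$-fold convolution of $w$, which is the density of $K$.

We may assume that $E$ commutes with translations. Indeed, average $E$ over translations in a square, and take a weak-$*$ cluster point as the square grows. Translating an average by a fixed vector changes it by a vanishing amount in norm, so the cluster point is invariant. It is a test, and its errors are at most $\alpha$ and $\beta$. An invariant $E$ commutes with all bounded functions of $K$.

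The state $\eta^{\otimes L}$ is a mixture of the vectors $|\Phi_s\rangle=\bigotimes_j|\psi_{s_j}\rangle$, with the $s_j$ drawn independently from $\nu$. The key observation is that $\Phi_s$ differs from $\Psi$ only by a phase in momentum space. Hence $\|f(K)^\dagger\Phi_s\|=\|f(K)\Psi\|$ for every $f$. For bounded $f$ with $\|f(K)\Psi\|=1$,

$$
\begin{aligned}
|\langle f(K)\Psi|\Phi_s\rangle|
&\le|\langle f(K)\Psi|E\Phi_s\rangle|+|\langle(1-E)\Psi|f(K)^\dagger\Phi_s\rangle|\\
&\le\langle\Phi_s|E|\Phi_s\rangle^{1/2}+\sqrt\alpha ,
\end{aligned}
$$

where we used $E^2\le E$ and $(1-E)^2\le1-E$. By Eq. (4), the supremum of the left side over $f$ is $\|\Pi_L\Phi_s\|$. Taking the root mean square over $s$ gives Eq. (2).

The lower bound in Eq. (3) follows from the Cauchy–Schwarz inequality $(\sqrt\alpha+\sqrt\beta)^2\le(p_1\alpha+p_2\beta)/(p_1p_2)$. The upper bound is attained by $\Pi_L$.

### B. Asymptotic error exponent

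For $\zeta=(r,\tau)\in\mathbb R^4$, let $|\psi_\zeta\rangle$ be the shifted and apodized PSF with wavefunction

$$Z(\tau)^{-1/2}\,e^{-ik\cdot r+\tau\cdot k/2}\,\hat\psi(k).$$

For an operator $T$, define $F(T)=\sup_\zeta\langle\psi_\zeta|T|\psi_\zeta\rangle$. The optimal error exponent is

$$\xi\equiv-\lim_{L\to\infty}\frac1L\log P_{\mathrm{e,min}|L}=-\log F(\eta). \tag{5}$$

For the equal pair this implies $-\log\lambda_+\le\xi\le-2\log\chi$. If the pupil density is centrosymmetric, $w(k)=w(-k)$, there is a $d_c>0$ such that

$$\xi=-2\log\chi\qquad\text{for all }d\le d_c . \tag{6}$$

In this range, ignorance of the position costs nothing in the exponent.

Equation (5) follows from Eq. (3) and the following bound, which we state for a general operator for later use. If $T\neq0$ and $0\le T\le c\,\eta$, there is a constant $C$ such that

$$F(T)^L\le\mathrm{Tr}(\Pi_LT^{\otimes L})\le CL^2F(T)^L\qquad(L\ge1). \tag{7}$$

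The lower bound holds because $|\psi_\zeta\rangle^{\otimes L}$ has the form (4).

For the upper bound, let $w_\tau(k)=w(k)e^{\tau\cdot k}/Z(\tau)$, $\Lambda=\log Z$, and $m=\nabla\Lambda$. Then $w_\tau^{*L}(K)=w^{*L}(K)e^{\tau\cdot K-L\Lambda(\tau)}$. Applying Plancherel's theorem to the overlap of $|\psi_\zeta\rangle^{\otimes L}$ with $f(K)|\Psi\rangle$ gives

$$\int\frac{d^2r}{(2\pi)^2}\big(|\psi_\zeta\rangle\langle\psi_\zeta|\big)^{\otimes L}=w_\tau^{*L}(K)\,\Pi_L .$$

The case $L=1$ gives $(2\pi)^{-2}\int d^2r\,\langle\psi_\zeta|\eta|\psi_\zeta\rangle=\int w_\tau w\le\sup w$. Therefore

$$\mathrm{Tr}\big[w_\tau^{*L}(K)\Pi_LT^{\otimes L}\big]=\int\frac{d^2r}{(2\pi)^2}\langle\psi_\zeta|T|\psi_\zeta\rangle^L\le c\,(\sup w)\,F(T)^{L-1}. \tag{8}$$

Fix $Y>0$ and split the momenta according to whether $K/L$ lies in the open set $U=\{m(\tau):|\tau|<Y\}$.

*Momenta in $U$.* The local central limit theorem [21] states that

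$$L\,w_\tau^{*L}\big(Lm(\tau)\big)\to\frac{1}{2\pi\sqrt{\det\nabla^2\Lambda(\tau)}} .$$

Its Fourier proof is uniform for $|\tau|\le Y$, because $w_\tau$ varies continuously in $L^1$ and has uniformly bounded $L^2$ norm and third moments. For $K=Lm(\tau_0)$ with $|\tau_0|<Y$ and $|\tau-\tau_0|\le L^{-1/2}$, the ratio

$$\frac{w_\tau^{*L}(K)}{w_{\tau_0}^{*L}(K)}=e^{-L[\Lambda(\tau)-\Lambda(\tau_0)-(\tau-\tau_0)\cdot m(\tau_0)]}$$

is bounded below by a positive constant. Thus $\int_{|\tau|\le Y+1}d^2\tau\,w_\tau^{*L}(K)\ge\text{const}/L^2$ for large $L$. Integrating Eq. (8) over this disk shows that these momenta contribute $O(L^2F(T)^L)$.

*Momenta outside $U$.* Since $T^{\otimes L}\le c^L\eta^{\otimes L}$, these contribute at most $c^L\Pr(K/L\notin U)$, where $K$ has density $w^{*L}$. For $v\notin U$, the maximum of $\tau\cdot v-\Lambda(\tau)$ over $|\tau|\le Y$ lies on the boundary, at a point where $\tau\cdot[v-m(\tau)]\ge0$. It is therefore at least

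$$I_Y\equiv\min_{|\tau|=Y}\big[\tau\cdot m(\tau)-\Lambda(\tau)\big]=\min_{|\tau|=Y}D(w_\tau\|w),$$

with $D$ the relative entropy. Cramér's theorem [22] then bounds the probability by $e^{-LI_Y+o(L)}$.

Along each ray, $D(w_\tau\|w)$ increases. It also diverges, because $w_\tau$ concentrates on half-planes of arbitrarily small $w$-probability. Dini's theorem gives $I_Y\to\infty$. Choosing $Y$ with $ce^{-I_Y}<F(T)$ completes the proof of Eq. (7).

To derive Eq. (6), consider $Q(\zeta)=|\langle\psi_\zeta|\psi\rangle|^2$. If $\Sigma>0$ is the covariance matrix of $w$, then

$$\log Q=-r\cdot\Sigma r-\tfrac14\tau\cdot\Sigma\tau+O(|\zeta|^3).$$

So $Q$ has a negative-definite Hessian on a small closed ball $B$ about the origin.

Outside $B$, $Q$ is bounded away from 1. To see this, note that $Q(r,\tau)\le Z(\tau/2)^2/Z(\tau)$, and that this bound decreases strictly along rays. Hence $Q\to1$ forces $\tau\to0$. The characteristic function of the density $w$ must then approach modulus 1 at $r$, which forces $r\to0$.

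As $d\to0$, $\eta\to|\psi\rangle\langle\psi|$ in norm. Thus $\langle\psi_\zeta|\eta|\psi_\zeta\rangle\to Q(\zeta)$ uniformly on $\mathbb R^4$, and the second derivatives converge uniformly on $B$. For small $d$, this function is therefore concave on $B$ and smaller outside $B$ than at the origin.

It is also even. When $w$ is centrosymmetric, $u(k)\hat\psi(k)\mapsto u(-k)\hat\psi(k)$ is an isometry that maps $\psi_\zeta$ to $\psi_{-\zeta}$ and preserves $\eta$. The maximum is therefore at $\zeta=0$, where it equals $\chi^2$. This proves Eq. (6).

### C. Optimal measurement

By Eq. (4), $\Pi_L$ leaves the total momentum untouched and checks that the relative motion of the photons is the one dictated by the pupil. The total momentum carries all the information about the position of a single source, so the photons serve as one another's alignment reference.

The measurement can be made as the photons arrive. Since $\Pi_{j+1}\le\Pi_j\otimes1$, one may measure $\Pi_2,\Pi_3,\dots$ in turn and accept $\mathsf H_2$ at the first negative outcome. Between arrivals only the wavefunction $f(K)$ must be stored, which requires a quantum memory with two continuous degrees of freedom. Section V gives the operations explicitly for a Gaussian PSF.

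The proof of Eq. (3) used only that the unknown parameter enters as a pupil phase. It holds unchanged for an unknown static phase $\sum_i\theta_iW_i(k)$ made of finitely many aberration modes, including the two tilts and, for example, defocus. One replaces $K$ by the vector with components $\sum_jW_i(k_j)$.

### D. Sources of arbitrary brightness

Consider now $M$ temporal modes in the exact thermal states with mutual coherence operators $\epsilon\eta_{1,r}$ and $\epsilon\eta_{2,r}$, for any $\epsilon>0$. Define

$$T=\epsilon\eta(1+\epsilon\eta)^{-1},\qquad\Delta=1/\det(1+\epsilon\eta).$$

Let $S_N$ be the projector onto the symmetric subspace of the temporal labels of $N$ photons. The test $\bigoplus_NS_N\otimes\Pi_N$ does not depend on $\epsilon$ or $\nu$. It has no false alarms, and its exponent per temporal mode is

$$\xi_{\rm th}=\log\det(1+\epsilon\eta)+\log[1-F(T)]. \tag{9}$$

This exponent is optimal whenever $F(T)$ is attained at $\tau=0$. That is the case for an equal pair with a Gaussian PSF, at all $d$ and $\epsilon$ (Sec. V). It is also the case for every centrosymmetric pupil when $d$ is below some $d_c(\epsilon)>0$, and then

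$$\xi_{\rm th}=\log\big[(1+\epsilon\lambda_-)(1+\epsilon\lambda_+-\epsilon\chi^2)\big]. \tag{10}$$

This is exactly the known-position quantum Chernoff exponent of Ref. [6].

To derive Eq. (9), let $\varrho_2$ be the $M$-mode state under $\mathsf H_2$ with $r=0$. Its $N$-photon block is $\Delta^M(1\otimes T)^{\otimes N}$ restricted to the bosonic subspace. Hence

$$\beta=\Delta^M\sum_N\binom{N+M-1}{N}\mathrm{Tr}(\Pi_NT^{\otimes N}).$$

Since $T\le\epsilon\eta$, Eq. (7) shows that $\beta$ equals $\{\Delta/[1-F(T)]\}^M$ up to a factor between 1 and $O(M^2)$.

For the converse, fix any position $r$ of the single source. Its state is $\bigoplus_Nt_NP_N$, where

$$P_N=S_N\otimes\eta_{1,r}^{\otimes N},\qquad t_N=\frac{\epsilon^N}{(1+\epsilon)^{M+N}} .$$

Because $\Delta\le1/(1+\epsilon)$ and $\|T\|\le\epsilon/(1+\epsilon)$, the $N$-photon block of $\varrho_2$ has norm at most $t_N$. Both states commute with the photon number, so we may assume that $E$ does. With $P=\bigoplus_NP_N$, the triangle inequality in Hilbert–Schmidt norm gives

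$$\|\varrho_2^{1/2}P\|_2\le\|\varrho_2^{1/2}EP\|_2+\|\varrho_2^{1/2}(1-E)P\|_2\le\sqrt\beta+\sqrt\alpha .$$

The square of the left side is $[\Delta/(1-\langle\psi_r|T|\psi_r\rangle)]^M$. This matches Eq. (9) when $F(T)$ is attained at $(r,0)$.

Finally, the proof of Eq. (6) applies to $T$. This operator has the symmetry of $\eta$ and tends to a positive multiple of $|\psi\rangle\langle\psi|$ as $d\to0$. For small $d$ we obtain $F(T)=\langle\psi|T|\psi\rangle=\epsilon\chi^2/(1+\epsilon\lambda_+)$, which gives Eq. (10).

## IV. Practical measurements

We return to the weak-source model and the equal pair. Let $a=\tfrac d2\sqrt{\Sigma_{xx}}$. Both $-\log\lambda_+$ and $-2\log\chi$ equal $a^2+O(a^4)$, so $\xi=a^2+O(a^4)$.

### A. Photon-by-photon receivers

A *photon-by-photon receiver* applies an arbitrary measurement to each photon, chosen in any way from the earlier outcomes. Direct imaging, image-inversion interferometry, and SPADE with any realignment protocol all belong to this class.

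For every PSF of Sec. II, there are constants $d_0>0$ and $C$ such that every such receiver obeys

$$\alpha+\beta\ge\tfrac12\exp\big(-0.48\,\xi L-C\sqrt L\big)\qquad\text{for }0<d\le d_0 . \tag{11}$$

This holds even if the pair is completely known and the single source is known to lie within $d/6$ of its midpoint.

The derivation is a change of measure, as in sphere-packing bounds [23]. For each measurement we construct an auxiliary outcome distribution that is close both to that of the pair and to that of a randomly placed single source.

*Notation.* Center the pair at the origin. Let $|u\rangle$, for $u\in[-1,1]$, be the state of a source at $(ud/2,0)$, with the phase due to the mean of $k_x$ removed. The first and second derivatives of $|u\rangle$ have norms $a$ and $O(a^2)$.

Refining a measurement cannot hurt, so we take its elements to be of rank one, $|e_z\rangle\langle e_z|$. We write sums over the outcome $z$. For continuous outcomes they become integrals, with amplitudes defined by a Naimark isometry into $L^2$. For each $z$, put

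$$A(u)=\langle e_z|u\rangle,\qquad v=|A'(0)|,\qquad\gamma=\int_{-1}^1|A''(u)|\,du,\qquad h=v+\gamma .$$

Then $|A'(u)-A'(0)|\le\gamma$ and $|A(u)-A(0)|\le h|u|$. Completeness and the Cauchy–Schwarz inequality give, uniformly over measurements,

$$\sum_zv^2=a^2,\qquad\sum_z\gamma^2=O(a^4). \tag{12}$$

Place the single source at $u=\cos\vartheta/\sqrt{10}$, with $\vartheta$ uniform on the circle. Then $\mathbb Eu=0$ and $\mathbb Eu^2=1/20$. Define

$$g=\exp\mathbb E\log|A(u)|^2,\qquad\bar g=\mathbb E|A(u)|^2,\qquad q=\tfrac12\big(|A(1)|^2+|A(-1)|^2\big),$$

so that $\sum_z\bar g=\sum_zq=1$. Let $\varphi(x,y)=x\log(x/y)-x+y\ge0$. To each outcome we assign a weight $R\ge0$, with two costs

$$c_1=\mathbb E\,\varphi(R,|A(u)|^2)=\varphi(R,g)+\bar g-g,\qquad c_2=\varphi(R,q).$$

We take $a$ small and distinguish three kinds of outcome.

*(i) $|A(0)|>2h$.* Set $R=|A(0)|^2$. The inequality $e-\log(1+e)\le e^2$ for $e\ge-1/2$ gives

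$$\varphi(x,y)\le3(\sqrt y-\sqrt x)^2\qquad\text{for }\sqrt y\ge\sqrt x/2 .$$

Hence $c_1\le3h^2/20$. Next, $\sqrt q$ is within $\gamma$ of $(|A(0)|^2+v^2)^{1/2}$, which exceeds $|A(0)|$ by at most $v/4$. Hence $c_2\le3(v/4+\gamma)^2$.

*(ii) $|A(0)|\le2h$ and $\gamma\ge\sqrt a\,v$.* Set $R=0$. Both costs are at most $9h^2\le36\gamma^2/a$.

*(iii) $|A(0)|\le2h$ and $\gamma<\sqrt a\,v$.* Write $A(u)/A'(0)=u-B(u)$. The function $B$ is Lipschitz with constant $\sqrt a$, and we extend it by constants outside $[-1,1]$. Let $u_0$ be the fixed point of $\operatorname{Re}B$, and put $b=B(u_0)$. Then $|B(u)-b|\le\sqrt a\,|u-u_0|\le\sqrt a\,|u-b|$. Therefore

$$|A(u)|=v\,|u-b|\,[1+O(\sqrt a)]$$

uniformly in $u$. Setting $u=0$ shows that $|b|\le3$.

Write $b=(\omega+\omega^{-1})/\sqrt{40}$ with $|\omega|\ge1$. Then

$$b-u=\frac{(\omega-e^{i\vartheta})(\omega-e^{-i\vartheta})}{\omega\sqrt{40}},$$

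and Jensen's formula gives $\exp\mathbb E\log|u-b|^2=x$, where $x\equiv|\omega|^2/40$. Moreover,

$$x\ge\tfrac1{40},\qquad x-\tfrac2{40}\le|b|^2\le x+\tfrac3{40}.$$

Up to factors $1+O(\sqrt a)$, we have $g=v^2x$, $\bar g=v^2(|b|^2+\frac1{20})$, and $q=v^2(|b|^2+1)$.

Set $R=v^2(x+\frac9{40})$. The function $\varphi$ does not increase when the same positive number is added to both arguments, and it increases with its second argument when that argument is the larger. Up to terms $O(\sqrt a)$, we obtain

$$
\begin{aligned}
c_1/v^2&\le\varphi\big(\tfrac14,\tfrac1{40}\big)+\tfrac18=\tfrac14\log10-\tfrac1{10}<0.4757,\\
c_2/v^2&\le\varphi\big(\tfrac14,\tfrac{11}{10}\big)=\tfrac{17}{20}-\tfrac14\log\tfrac{22}5<0.4797 .
\end{aligned}
$$

*Summation.* Combining the three cases with Eq. (12) gives

$$\sum_zc_i\le0.4797\,a^2+O(a^{5/2}),\qquad i=1,2 .$$

Let $\bar R=\sum_zR$ and $\hat R=R/\bar R$. Direct substitution shows that

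$$\sum_zc_1=\bar R\sum_z\hat R\log\frac{\hat R}g+\varphi(\bar R,1),\qquad\sum_zc_2=\bar R\sum_z\hat R\log\frac{\hat R}q+\varphi(\bar R,1).$$

Both terms in the second identity are nonnegative, so $\bar R=1+O(a)$. For small $d$, every measurement therefore satisfies

$$\sum_z\hat R\log\frac{\hat R}g\le0.48\,\xi,\qquad\sum_z\hat R\log\frac{\hat R}q\le0.48\,\xi . \tag{13}$$

In cases (i) and (iii), the only ones with $\hat R>0$, both logarithms are bounded in modulus by an absolute constant.

*Change of measure.* Run the receiver on artificial data, drawing the $j$th outcome from the distribution $\hat R_j$ of the measurement that the receiver has selected. The sums $\sum_j\log(\hat R_j/g_j)$ and $\sum_j\log(\hat R_j/q_j)$ have bounded increments, whose conditional means obey Eq. (13). By Chebyshev's inequality for martingales, both sums are at most $0.48\,\xi L+C\sqrt L$ with probability at least $1/2$.

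Under the pair, a record has probability $\prod_jq_j$. Under the randomly placed single source, it has probability $\mathbb E\prod_j|A_j(u)|^2\ge\prod_jg_j$, by Jensen's inequality. For any decision rule, therefore,

$$\alpha+\beta\ge\sum_{\rm records}\min\Big\{\prod_jg_j,\prod_jq_j\Big\}\ge\tfrac12e^{-0.48\,\xi L-C\sqrt L},$$

which is Eq. (11).

### B. Purity tests

Projecting blocks of $n$ photons onto their symmetric subspace [24] also gives no false alarms, and needs no knowledge of the PSF. Under $\mathsf H_2$, a block passes with probability $\sum_{j=0}^n\lambda_+^j\lambda_-^{n-j}$. For fixed $n$, the exponent per photon is thus

$$\xi^{(n)}=(1-1/n)\,a^2+O(a^4). \tag{14}$$

The case $n=2$ is Hong–Ou–Mandel interference of synchronized photons [14], and gives $\xi/2$ to leading order. By Eq. (11), it outperforms every photon-by-photon receiver at small separations.

The case $n=L$ is the test based on Schur sampling [15], and its exponent is $-\log\lambda_+$. This agrees with $\xi$ to leading order but is in general suboptimal, as the next section shows.

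## V. Performance comparison

Take the Gaussian PSF $\hat\psi(k)\propto e^{-\sigma^2|k|^2}$ and use $\sigma$ as the unit of length. Then $a=d/4$, $\chi^2=e^{-a^2}$, and $\lambda_\pm=(1\pm e^{-2a^2})/2$. The $|\psi_\zeta\rangle$ are the coherent states of a two-dimensional oscillator. Shifts without apodization have the real amplitudes $r/2$.

If $\omega$ and $\omega'$ are the amplitudes along and across the pair axis, then

$$\langle\psi_\zeta|T|\psi_\zeta\rangle=\epsilon\,e^{-|\omega|^2-|\omega'|^2-a^2}\left[\frac{|\cosh a\omega|^2}{1+\epsilon\lambda_+}+\frac{|\sinh a\omega|^2}{1+\epsilon\lambda_-}\right].$$

At fixed $|\omega|$ this is largest for $\omega'=0$ and real $\omega=x$. The supremum is therefore attained at $\tau=0$, and Eq. (9) is the quantum limit for all $d$ and $\epsilon$.

For real amplitudes the expression is proportional to $e^{-x^2}(1+\kappa\sinh^2ax)$, where $\kappa=(2+\epsilon)/(1+\epsilon\lambda_-)\ge2$. Comparing power series gives $1+\kappa\sinh^2y\le e^{\kappa y^2}$, with equality through order $y^2$. So the maximum is at $x=0$ if and only if $\kappa a^2\le1$. Since $\lambda_-\ge a^2-a^4$, Eq. (10) holds in particular whenever $d^2/8+\epsilon d^4/256\le1$.

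Replacing $T$ by $\eta=\lim_{\epsilon\to0}T/\epsilon$ gives the weak-source exponent

$$\xi=\frac{d^2}{16}+\min_{x\in\mathbb R}\Big[x^2-\log\cosh\frac{xd}2\Big]. \tag{15}$$

It equals the known-position value $d^2/16$ exactly for $d\le d_c=2\sqrt2$. Beyond $d_c$ it is strictly smaller, because the most confusable single source moves away from the midpoint. At $d=d_c$ we have $\xi=1/2$, whereas the purity test gives about $0.38$.

The miss probability at finite $L$ is also explicit. The vector $\Psi$ factorizes in center-of-mass and relative coordinates, so $\Pi_L$ projects all relative oscillators onto their ground state. Thus $\|\Pi_L\Phi_s\|^2=\exp(-\frac14\sum_j|s_j-\bar s|^2)$, where $\bar s$ is the mean of the $s_j$. It follows that

$$\beta_L=\chi^{2L}\,\mathbb E\,e^{a^2S^2/L},$$

where $S$ is a sum of $L$ independent random signs. With $G$ a standard normal variable,

$$\mathbb E\,e^{a^2S^2/L}=\mathbb E\cosh^L\big(aG\sqrt{2/L}\big)\le\mathbb E\,e^{a^2G^2}.$$

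Hence, for all $L$ and $d<2\sqrt2$,

$$\chi^{2L}\le\beta_L\le\frac{\chi^{2L}}{\sqrt{1-d^2/8}} . \tag{16}$$

At $d=1$, the miss probability exceeds that of a perfectly aligned B-SPADE by less than 7%, at every photon number.

The sequential form of the measurement is a self-aligning B-SPADE. After $j$ photons, the memory holds their center-of-mass oscillator. It is coupled to the transverse oscillator of the next photon by a beam-splitter transformation of transmissivity $j/(j+1)$. The sum port is kept as the new memory, and the difference port is sent to a B-SPADE fixed on the optical axis.

The difference ports are the $L-1$ relative coordinates, so the event that no photon leaves the fundamental mode is $\Pi_L$. The coupling acts on the coordinates of two different photons and is not passive linear optics. A final position measurement of the memory returns the same centroid estimate as the sample mean of direct imaging on all $L$ photons.

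For comparison, we analyze a detection version of the two-stage receiver of Ref. [12], for a given small $d$. Image $n=L/2$ photons directly and align a B-SPADE to their sample mean. Count the number $N$ of the remaining $n$ photons found outside the selected mode, and accept $\mathsf H_2$ if $N>0.3\,na^2$.

Under $\mathsf H_1$, the squared alignment error $e^2$ is exponentially distributed with mean $2/n$, and each photon is counted with probability at most $e^2/4$. Thus $\mathbb E\,t^N\le2/(3-t)$ for $1\le t<3$. Markov's inequality gives a false-alarm exponent of at least $0.15\,a^2\log3>0.164\,a^2$.

Under $\mathsf H_2$, each photon is counted with probability at least $1-F(\eta)=1-e^{-a^2}$, whatever the alignment. The Chernoff bound gives a miss exponent of at least $\frac12\varphi(0.3,1)a^2+O(a^4)$, and $\frac12\varphi(0.3,1)>0.169$. Adaptive linear optics therefore keeps the $d^2$ scaling. Table I collects the results.

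**Table I.** Error exponents per photon for an equal pair at unknown position, with a Gaussian PSF. The first row is exact for $d\le2\sqrt2$, and the others are for small $d$.

| Scheme | Error exponent |
|---|---|
| Quantum limit, attained by $\Pi_L$ | $d^2/16$ |
| Purity test on all photons | $d^2/16-d^4/512+O(d^6)$ |
| Two-photon interference | $d^2/32+O(d^4)$ |
| Any photon-by-photon receiver | at most $0.48\,d^2/16$ |
| Direct imaging followed by B-SPADE | at least $0.16\,d^2/16$ |
| Direct imaging, even with known position [5] | at most $d^4/256+O(d^6)$ |

## VI. Conclusion

We have determined the quantum limit for deciding between one weak incoherent source and several when the position is unknown. One measurement, fixed by the PSF alone, attains it up to a constant factor at every photon number. For a centrosymmetric aperture and an equal pair below a critical separation, it recovers the full exponent of an aligned B-SPADE at any brightness. For close, weak sources, this performance requires joint measurements, since classical feedback recovers less than half of the exponent.

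The analysis assumes no background light or dark counts, and the optimal measurement needs a quantum memory. For hard apertures we have proved that $d_c>0$ but have not computed it. For bright sources, optimality is proved only when the supremum $F(T)$ is attained without apodization. The best photon-by-photon exponent for a Gaussian PSF at small separations lies between $0.16\,\xi$ and $0.48\,\xi$, and its exact value remains open.
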